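\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\vol}{vol}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\ZZ}{\mathbb Z}

\title{Lower Bounds on Volumes of Hyperbolic 3-Manifolds via Coxeter Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cut a compact 3-manifold along surfaces modelled on the mirrors of a Coxeter group $W$. We show that if each piece becomes hyperbolic when replicated by reflection, then the manifold is hyperbolic and its volume is at least the sum of the volumes of the pieces. Adams et al.\ treated dihedral groups and their products. Here $W$ is any finitely generated Coxeter group, finite or infinite, and the surfaces may be immersed. In particular, we prove the bounds that those authors expected for links built on Archimedean solids.
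\end{abstract}

\maketitle

\section{Introduction}

Manifolds in this paper are smooth and possibly disconnected, and 3-manifolds are orientable. A compact 3-manifold is \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume, and a link is hyperbolic if its exterior is. We write $v_3$ for the volume of the regular ideal tetrahedron.

Lower bounds on volume that are read from a diagram, such as Lackenby's for alternating links \cite{La}, often miss the true value by a large factor. Adams, Capovilla-Searle, Li, Li, McErlean, Simons, Stewart and Wang \cite{A+} obtained much closer bounds by decomposition. Their main theorem concerns a \emph{starburst}, a collection of $m$ embedded surfaces that cross along one common 1-manifold and nowhere else. Each complementary piece is reflected around that 1-manifold to form its $2m$-\emph{replicant}. If the replicants are hyperbolic, then so is the original manifold, and its volume is at least $1/2m$ times their total volume.

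The group behind that theorem is dihedral, and iterating it gives products of dihedral groups. We extend it to all Coxeter groups (Theorem \ref{main}). The surfaces may now cross themselves and one another along many different curves, with different multiplicities, and these curves may meet at points of tetrahedral, octahedral or icosahedral type.

\begin{example}\label{arch}
Take the 1-skeleton of the truncated octahedron, truncated cuboctahedron or truncated icosidodecahedron in $S^3$. It has $n=24$, $48$ or $120$ vertices. Form a link $L$ by placing tangles $\mathcal T_1,\dots,\mathcal T_n$ at the vertices and running strands along the edges. Let $L_i$ be the link obtained by reflecting $\mathcal T_i$ to every vertex. If each $L_i$ is hyperbolic, then $L$ is hyperbolic and
\[
\vol(L)\ \ge\ \frac1n\sum_{i=1}^n\vol(L_i).
\]
This bound is expected, but left open, in the discussion of tangle reflection graphs in \cite{A+}.
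\end{example}

Like \cite{A+}, we rely on a theorem of Agol, Storm and Thurston \cite[Thm.~9.1]{AST}, with the equality case as in Calegari, Freedman and Walker \cite[Thm.~5.5]{CFW}.

\begin{theorem}\label{AST}
Let $\Sigma$ be a properly embedded, two-sided, $\pi_1$-injective surface in a hyperbolic 3-manifold $N$. Cut $N$ along $\Sigma$ and double along the cut to obtain $N'$. If $N'$ is hyperbolic, then $\vol(N')\le2\vol(N)$, with equality only if $\Sigma$ is isotopic to a totally geodesic surface.
\end{theorem}

The argument of \cite{A+} applies this inequality repeatedly within a finite set of manifolds that contains the replicants. It resembles the chessboard estimate of statistical mechanics \cite{FILS}, and Conlon and Lee \cite{CL} developed the corresponding combinatorics for all finite reflection groups in their work on graph norms. Those arguments depend on the finiteness of the group, so we proceed differently.

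Call a face a \emph{seam} if the pieces on its two sides are not glued as mirror images. By passing to a finite cover and doubling, we remove a fixed fraction of the seams without increasing the normalized volume. We may never remove them all. The main step is to show that once seams are rare, the volume is at least nearly the sum of the volumes of the pieces, however the seams are glued. For this we construct a bounded cocycle of norm close to $v_3$.

Section \ref{s2} states the main theorem and reduces it to two propositions. Section \ref{s3} proves the first, on hyperbolicity, and Section \ref{s4} proves the second, on rare seams. Section \ref{s5} gives the applications to links.

\section{The main theorem for a Coxeter decomposition}\label{s2}

\subsection{Definitions and statement of the theorem}

Fix a Coxeter system $(W,S)$ with $S$ finite and nonempty. Let $m_{st}$ be the order of $st$, and let $W_J$ be the subgroup generated by $J\subset S$.

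\begin{definition}
A \emph{$W$-piece} is a compact 3-manifold with corners $P$, each of whose boundary faces is either colored by an element of $S$ or labelled \emph{free}. We require that faces meeting along an edge have different labels, and that the colors of the faces through any one point generate a finite group. Let $V^s$ be the union of the faces of color $s$, and let $P^\circ$ be $P$ minus its free faces.

The piece is \emph{$W$-hyperbolic} if $P^\circ$ has a complete hyperbolic metric of finite volume in which the colored faces are totally geodesic, $V^s$ meets $V^t$ at angle $\pi/m_{st}$, and the free faces are the cusp cross-sections. We write $\vol^W(P)$ for the volume of this metric.
\end{definition}

From now on, faces, edges and vertices are those of $P^\circ$. Let $G$ be a finite quotient of $W$ into which every finite $W_J$ injects. The \emph{replicant} $D^G(P)$ is the manifold obtained from $G\times P$ by identifying $(g,x)$ with $(gs,x)$ for $x\in V^s$. By equivariant geometrization \cite{BLP,DL}, $P$ is $W$-hyperbolic exactly when $D^G(P)$ is hyperbolic, and then
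\[
\vol^W(P)=\vol(D^G(P))/|G|.
\]

\begin{definition}
A \emph{$W$-decomposition} of a compact 3-manifold $M$ expresses $M$ as the quotient of a $W$-piece $P$ by gluing maps $\tau_s\colon V^s\to V^s$. Each $\tau_s$ is a smooth involution preserving every $V^s\cap V^t$. For every $J\subset S$, the maps $\tau_s$ with $s\in J$ must define a free action of $W_J$ on $\bigcap_{s\in J}V^s$. The components of $P$ are the \emph{pieces} of $M$.
\end{definition}

In other words, near each point the pieces are arranged and colored like the chambers of a finite reflection group $W_J$. In particular, $2m_{st}$ faces colored alternately $s$ and $t$ surround an edge. Continuing faces straight across edges produces immersed surfaces, which we call \emph{walls}. The gluing maps need not respect any metric.

\begin{theorem}\label{main}
Suppose $M$ has a $W$-decomposition whose pieces $P_1,\dots,P_n$ are $W$-hyperbolic. Then $M$ is hyperbolic and
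\[
\vol(M)\ \ge\ \sum_{i=1}^n\vol^W(P_i).
\]
Equality holds when $M$ is a replicant. Whenever equality holds, every wall is homotopic to a totally geodesic immersed surface.
\end{theorem}

\begin{remark}\label{rem}
A separating $m$-sheeted starburst of \cite{A+} is a $W$-decomposition for the dihedral group of order $2m$, with its half-sheets colored alternately. Totally geodesic boundary of higher genus can also be allowed. Give it a new color that commutes with all the others, and apply the theorem to the double of $M$.
\end{remark}

\subsection{Proof of the main theorem}

We first sort the walls, in a finite cover, into a number of embedded surfaces that depends only on $W$. The use of a congruence cover for this purpose goes back to Millson \cite{Mil}.

\begin{construction}\label{cover}
Consider the standard faithful reflection representation of $W$, with simple roots $\alpha_s$ and invariant form $B$. Let $\Lambda$ be the span of the $\alpha_s$ over the ring generated by the algebraic integers $2\cos(\pi/m_{st})$. It is a $W$-invariant free abelian group of finite rank, on which $2B$ takes values in that ring. From now on, $G$ is the image of $W$ in $\operatorname{Aut}(\Lambda/3\Lambda)$. By Minkowski's lemma the kernel is torsion-free, so every finite $W_J$ injects into $G$.

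The image in $G$ of the reflection $v\mapsto v-2B(\alpha,v)\alpha$ depends only on $\pm\alpha$ modulo $3$. Hence roots are nonzero modulo $3$, and distinct reflections in a finite $W_J$ have distinct pairs $\pm\alpha$ modulo $3$. Let $K$ be the number of pairs $\pm a$ of nonzero elements of $\Lambda/3\Lambda$.

Suppose $N$ has a $W$-decomposition, with $W$-piece $P_N$. Gluing $G\times P_N$ by the maps $(g,x)\mapsto(gs,\tau_sx)$ gives a $|G|$-fold cover $\widehat N\to N$. Label the inner side of each face in $\{g\}\times V^s$ by $g\alpha_s\in\Lambda/3\Lambda$. Its other side then has label $-g\alpha_s$. Near any point of $\widehat N$, the labels are constant along each side of each local mirror, and different local mirrors have different pairs of labels. So the faces with a given pair of labels form an embedded two-sided surface, possibly empty. Call these surfaces $\Sigma_1,\dots,\Sigma_K$.
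\end{construction}

\begin{proposition}\label{hyp}
If $N$ has a $W$-decomposition into $W$-hyperbolic pieces, then $N$ is hyperbolic and each $\Sigma_k$ is $\pi_1$-injective in $\widehat N$.
\end{proposition}

Now fix $P=P_1\sqcup\dots\sqcup P_n$ as in Theorem \ref{main}. A \emph{rearrangement of degree $d$} is a manifold $N$ with a $W$-decomposition, together with a $d$-sheeted, label-preserving covering $\phi\colon P_N\to P$. Its pieces are $W$-hyperbolic, with the metrics pulled back by $\phi$. A face of color $s$ is a \emph{mirror} if $\phi\circ\tau_s=\phi$ on it, and a \emph{seam} otherwise. Put
\[
v(N)=\frac{\vol(N)}d,\qquad b(N)=\frac1d\sum_{\text{seams }f\subset P_N}\deg(\phi|_f).
\]

\begin{proposition}\label{rare}
For every $\epsilon>0$ there is $\beta>0$ such that every rearrangement with $b(N)<\beta$ satisfies $v(N)\ge\vol^W(P)-\epsilon$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, given the two propositions]
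Hyperbolicity is Proposition \ref{hyp}. For a rearrangement $N$ of degree $d$, let $N^{(k)}$ be the result of cutting $\widehat N$ along $\Sigma_k$ and doubling. Doubling half of a colored reflection arrangement along its bounding mirror restores the arrangement. So $N^{(k)}$ is a rearrangement of degree $2|G|d$. Proposition \ref{hyp} and Theorem \ref{AST} give
\[
v(N^{(k)})\le v(N).
\]
In $N^{(k)}$ the faces of $\Sigma_k$ become mirrors, and all other faces keep their status. Each seam of $\widehat N$ lies in exactly one $\Sigma_k$, so for some $k$ we have $b(N^{(k)})\le(1-1/K)\,b(N)$.

Start with $M$, a rearrangement of degree one, and repeat this step. We obtain rearrangements $N_j$ with $v(N_j)\le\vol(M)$ and $b(N_j)\to0$. Proposition \ref{rare} gives $\vol(M)\ge\vol^W(P)$.

Applying this inequality to $M^{(k)}$ gives $\vol(M)\ge v(M^{(k)})\ge\vol^W(P)$ for every $k$. If the outer terms agree, then Theorem \ref{AST} shows that every $\Sigma_k\subset\widehat M$ is isotopic to a totally geodesic surface. This proves the last assertion. Equality for replicants follows from the definition.
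\end{proof}

\section{Hyperbolicity of a manifold built from hyperbolic pieces}\label{s3}

For blocks with ideal vertices, results like Proposition \ref{hyp} come from normal surface theory \cite{FG1}. Our pieces may have finite vertices, so we use nonpositive curvature instead. Throughout this section $N$ is connected and has a $W$-decomposition into $W$-hyperbolic pieces. Let $X$ be the universal cover of $N^\circ=N\setminus\partial N$, and let $\Gamma=\pi_1N$. The lifts of the pieces to $X$ are called \emph{chambers}.

\subsection{The dual complex}

The universal cover of a piece, with its free faces removed, is a convex polyhedron $c\subset\HH$, possibly with infinitely many faces. The reflections in its faces generate a Coxeter group. The images of $c$ under this group tile $\HH$, and we call them \emph{tiles}.

The complex $Y_c$ dual to this tiling is the Davis complex of the group. Give each of its cells the metric of a Euclidean Coxeter polytope with unit edges, so that an edge of valence $2m$ is dual to a regular $2m$-gon. Then $Y_c$ is CAT(0), by Moussong's theorem \cite[Ch.~12]{Da} applied to finite sets of faces. The Davis complex of any subset of the faces is convex in $Y_c$.

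\begin{lemma}\label{dual}
Each chamber is an embedded copy of such a polyhedron $c$. The complex $Y$ dual to the decomposition of $X$, metrized in the same way, is CAT(0).
\end{lemma}

\begin{proof}
We may replace $N$ by a component of $\widehat N$, in which the pieces are embedded. The closed pieces, faces, edges and vertices have convex universal covers, and the inclusions among them are $\pi_1$-injective. Their fundamental groups therefore form a complex of groups with fundamental group $\pi_1N$.

The local development at any of these strata is determined by one adjacent polyhedron $c$ and by the valences of the edges. The valences agree with those in the tiling by $c$, so the local development is isometric to the corresponding part of $Y_c$. Thus the complex of groups is nonpositively curved. By \cite[III.$\mathcal C$.4.17]{BH}, the local groups inject and the simply connected development, which is $Y$, is CAT(0).
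\end{proof}

Each closed stratum of $X$ corresponds to a contractible block in the barycentric subdivision of $Y$, with the same incidences. We use this to move unions of chambers or faces between $X$ and $Y$, which preserves their homotopy types. In particular, $X$ is contractible. We will repeatedly use the following fact \cite[II.4.14]{BH}: a locally isometric embedding of a complete connected length space into $Y$ is an isometric embedding.

\smallskip\noindent\emph{Walls.} A wall in $Y$ is locally the fixed set of a reflection of some $Y_c$, and it has a product neighborhood. So it is convex, and it separates $Y$ into two convex half-spaces. A geodesic that meets a wall either lies in it or meets it once, transversely. By Construction \ref{cover}, the walls fall into $K$ classes, and distinct walls in one class are disjoint.

\smallskip\noindent\emph{Galleries.} A \emph{gallery} is a sequence of chambers in which consecutive chambers share a face. It is \emph{minimal} if it crosses no wall twice. Any two chambers are joined by a minimal gallery. To find one, follow the geodesic between their vertices in $Y$, and wherever it meets walls, insert a minimal gallery of the finite reflection arrangement at that point. Similarly, two chambers containing $x\in X$ are joined by a minimal gallery all of whose faces contain $x$. A chamber has at most one face in a given wall, by convexity, so only finitely many minimal galleries join two given chambers.

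\smallskip\noindent\emph{Cusps.} The free faces are Euclidean and their angles sum to $2\pi$ at each corner. So each component of $\partial N$ is a torus. The decomposition of its universal cover is dual to a point, a line or a plane. This dual complex is locally the Davis complex of the faces through an ideal vertex, so it embeds convexly in $Y$. Consequently, two chambers that meet the same boundary component of $\widetilde N$ are joined by a minimal gallery whose faces all meet that component.

\subsection{Proof of Proposition \ref{hyp}}

We may assume that there is at least one face. The walls of $X$ are contractible, so each $\Sigma_k$ is $\pi_1$-injective. Its components have negative Euler characteristic, by Gauss--Bonnet applied face by face. Hence $\Gamma$ is not virtually abelian. Also $N$ is aspherical, and therefore irreducible. By geometrization \cite[Ch.~1]{AFW}, it remains to show that every subgroup $A\cong\ZZ^2$ of $\Gamma$ is peripheral.

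Since $Y$ has finitely many shapes of cells, its cellular isometries are semisimple and their translation lengths form a discrete set \cite{Br}.

Suppose first that some $g\ne1$ in $A$ fixes a point of $Y$. The points fixed by nontrivial powers of $g$ form a convex $A$-invariant subcomplex $Y'$. A power of $g$ acts on the chamber at each vertex of $Y'$, and it is either loxodromic or parabolic there. The type is the same at adjacent vertices, because being peripheral in a face is a topological condition.

In the loxodromic case, a face preserved by a power of $g$ contains the axis. A chamber has at most two such faces, and it has two only if the axis is an edge. So $Y'$ is a single vertex, edge or polygon. A finite-index subgroup of $A$ then acts on a chamber as a discrete $\ZZ^2$ containing a loxodromic, which is impossible.

In the parabolic case, every preserved face runs into the cusp at the fixed point. So all vertices of $Y'$ single out the same boundary component of $\widetilde N$, and $A$ preserves it.

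Suppose now that no nontrivial element of $A$ fixes a point. Then $A$ acts properly, and it preserves a flat plane $F\subset Y$ by the flat torus theorem \cite[II.7.1]{BH}. If $F$ meets an open 3-cell, it contains a full planar section of that cell. Otherwise it contains a 2-cell. Either way, $F$ meets the 1-skeleton.

The link of an edge of $Y$ is the polar dual of a hyperbolic polygon. It is a union of points and intervals, or a circle of length greater than $2\pi$. So a closed geodesic of length $2\pi$ in its suspension must pass through the poles. It follows that $F$ contains any open edge that it meets, and hence contains a vertex.

The link of a vertex is the polar dual of its chamber. Charney and Davis \cite[\S4]{CD} proved that a closed local geodesic of length $2\pi$ in the polar dual of a hyperbolic polyhedron lies in the subcomplex dual to the faces through an ideal vertex. (For a chamber with infinitely many faces, apply this to the polyhedra cut out by large finite sets of faces.) Thus at each of its vertices, $F$ consists of the polygons dual to the edges running into one ideal vertex. Adjacent vertices share two of these polygons, and so determine the same cusp. Therefore $F$ is the plane dual to a boundary component of $\widetilde N$, and $A$ is peripheral. \qed

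\section{Volume when seams are rare}\label{s4}

In this section we prove Proposition \ref{rare}. We keep the notation $X$, $Y$, $\Gamma$ for a component of a rearrangement.

\subsection{Deep points}

Let $y$ lie in a chamber $c$, regarded as a tile in $\HH$. Let $Q=Q_r(y)$ be the intersection of those half-spaces of the tiling that contain the open ball $B_r(y)$. It is a finite union of tiles, because any two of its tiles are separated by one of the finitely many planes of the tiling that meet the ball. We call the two-dimensional faces of the convex polyhedron $Q$ its \emph{sides}.

The point $y$ is \emph{$r$-deep} if the identity of $c$ extends to a continuous map $Q\to X$ that takes tiles isometrically onto chambers, and takes adjacent tiles to the chambers on the two sides of a mirror.

\begin{lemma}\label{freq}
For each compact $P_0\subset P^\circ$ and each $r$, there is a constant $\lambda$ with the following property. In any rearrangement $N$ of degree $d$, each point of $P_0$ has at most $\lambda\,b(N)\,d$ preimages whose lifts are not $r$-deep.
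\end{lemma}

\begin{proof}
Lift the point to $y\in c$, where $c$ is the universal cover of its piece. Its preimages correspond to the $d$ lifts $\omega\colon c\to P_N$ of the map $c\to P$. Let $f$ be a face of $c$, of color $s$. Then $\omega(f)$ is a seam for at most $b(N)d$ lifts. For every other $\omega$ there is a unique lift $\omega'$ that agrees with $\tau_s\omega$ on $f$. Setting $\omega'=\omega$ at seams makes $\omega\mapsto\omega'$ a permutation of the lifts.

A gallery of tiles starting at $c$ is a word in the faces of $c$. If it crosses $\ell$ faces, then copying it into $X$ meets a seam for at most $\ell\,b(N)d$ initial lifts. Discard these lifts for each of the finitely many minimal galleries in $Q_r(y)$ that start at $c$.

For the remaining lifts, the last chamber of the copy depends only on the last tile. Indeed, minimal galleries of tiles with the same ends differ by moves around edges \cite[\S3.4]{Da}, and edges have the same valences in $X$ as in the tiling. This defines the required map $Q_r(y)\to X$. Finally, the number of tiles in $Q_r(y)$ is bounded over $P_0$.
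\end{proof}

\begin{lemma}\label{convex}
If $y$ is $r$-deep, then $Q\to X$ is injective, and faces of tiles of $Q$ that lie in the same wall of $X$ lie in the same plane. The wall containing a side has all of $Q$ in one of its half-spaces. Every chamber outside $Q$ is separated from $Q$ by such a wall.
\end{lemma}

\begin{proof}
The subset of $Y_c$ corresponding to $Q$ is an intersection of half-spaces, so it is convex. Its map to $Y$ is locally the restriction of an isometry, so it is an isometric embedding. This gives injectivity.

The geodesic between the centers of two faces in one wall lies both in that wall and in $Q$, so the faces lie in one plane. A geodesic in $Q$ that starts at the center of a boundary face cannot enter the outer half-space of that face, so $Q$ lies in the inner one. A geodesic from an outside chamber to the interior of $Q$ enters through a side, and crosses the wall of that side exactly once.
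\end{proof}

We identify $Q$ and $B_r(y)$ with their images in $X$. Distances in $X$ will only be needed inside such hyperbolic balls. A point at distance $r'<r$ from an $r$-deep point is $(r-r')$-deep.

\subsection{Taut paths}

A path \emph{follows} a gallery $c_0,\dots,c_k$ if it is a concatenation of possibly constant paths in $c_0,\dots,c_k$, joined on the faces that the gallery crosses. Its length is the sum of their lengths in those chambers. A path following a minimal gallery is \emph{taut} if it is shortest among all paths with the same endpoints that follow a minimal gallery with the same end chambers.

Any two points are joined by a taut path, because there are finitely many galleries to consider and chambers are proper metric spaces. Subpaths of taut paths are taut.

Fix a large number $R$ and put
\[
\eta=36Ke^{-R}.
\]
For an $R$-deep point $y$, let $u_y(x)$ be the initial direction of a chosen taut path from $y$ to $x$, with any direction chosen if $x=y$. Let $\angle_y(x,x')$ be the angle between $u_y(x)$ and $u_y(x')$.

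\begin{lemma}\label{taut}
Let $y$ be $r$-deep, with $r\ge R$.
\begin{enumerate}
\item[(a)] The part of a taut path in $B_r(y)$ is empty or is a single geodesic segment.
\item[(b)] If some taut path from $x$ to $x'$ misses $B_R(y)$, then $\angle_y(x,x')\le\eta$.
\item[(c)] Let $\mathcal C\subset N^\circ$ be a collar of $\partial N$ compatible with the decomposition. Suppose that it projects into horoball neighborhoods of the cusps of $P$ at distance more than $R$ from the image of $y$. If $x$ and $x'$ lie in one component of the preimage of $\mathcal C$, then $\angle_y(x,x')\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{convex}, a minimal gallery that leaves $Q_r(y)$ does not return. Consider the subpath that follows the part of the gallery in $Q_r(y)$. The geodesic segment with the same endpoints follows a minimal gallery of tiles with the same end tiles, and that gallery is also minimal in $X$. So the subpath is this segment.

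(b) Let $Q=Q_R(y)$. For a chamber $c$ outside $Q$, call a side \emph{visible} from $c$ if its wall separates $c$ from $Q$. If the walls of two sides are disjoint, then so are their outer half-spaces, since both walls touch $Q$. Hence at most one side in each class is visible from $c$, and at most $K$ sides in all.

The union of the visible sides is connected. To see this, work in $Y$. For $q$ in the interior of $Q$, let $e(q)$ be the point where the geodesic from the vertex of $c$ to $q$ enters $Q$. This is the last of its transverse crossings with the visible walls, so $e$ is continuous. The closure of the image of $e$ is connected and lies in the union of the visible sides. It meets each visible side, as we see by letting $q$ approach the center of a face in that side.

For $x\in c$, define the \emph{trace} of $(x,c)$ to be $\{x\}$ if $c\subset Q$, and the union of the visible sides otherwise. Consider a taut path from $(x,c)$ to $(x',c')$ that misses $B_R(y)$.

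If its gallery meets $Q$, the path crosses $Q$ in a geodesic segment from one trace to the other. If not, every side visible from a chamber of the gallery is visible from $c$ or $c'$, because the gallery is minimal. The nonempty sets of sides visible from consecutive chambers differ by at most one side, so the union of the two traces is connected.

In both cases the two traces lie in a connected union of at most $2K+1$ closed convex sets that miss $B_R(y)$. Each of these sets subtends an angle of at most $4e^{-R}$ at $y$, so their union subtends at most $12Ke^{-R}$.

The chosen taut path from $y$ to $x$ ends in some chamber $c''$, and begins with a geodesic segment to the trace of $(x,c'')$. Apply the estimate to the given path, and to the constant paths at $x$ and $x'$ that change the end chambers. This gives $\angle_y(x,x')\le36Ke^{-R}$.

(c) By the discussion of cusps in Section \ref{s3}, $x$ and $x'$ are joined within their component by a path that follows a minimal gallery. Its part in $Q$ lies in a horoball that misses $B_R(y)$. Repeat the proof of (b) with this horoball in place of the geodesic segment.
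\end{proof}

From now on, $C$ denotes constants that depend only on $K$, and $R$ is large in terms of $K$. Let $Z\subset X$ be a $\Gamma$-invariant Borel set of $100R$-deep points with relatively compact image in $N^\circ$. Let $U_r$ be its open $r$-neighborhood, and call a point \emph{remote} if it lies outside $U_{100R}$. For $y,z\in U_{30R}$, Lemma \ref{taut} has two further consequences.

\begin{enumerate}
\item[(d)] If $\angle_y(x,x')\ge1$, then every taut path from $x$ to $x'$ meets $B_2(y)$.
\item[(e)] If $y$ and $z$ are at least $2R$ apart, then every $x$ satisfies $\angle_y(x,z)\le2\eta$ or $\angle_z(x,y)\le2\eta$.
\end{enumerate}

For (d), a taut path that misses $B_2(y)$ gives $\angle_y(x,x')\le2\eta+4e^{-2}<1$, by (a) and (b). For (e), which is an analogue of Behrstock's inequality \cite{Be}, suppose that $\angle_y(x,z)>\eta$. A taut path from $z$ to $x$ then contains a point $p\in B_R(y)$. By (a), the rest of that path misses $B_R(z)$, and so does the segment $[p,y]$. Now apply (b) twice.

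We next measure how much of $Z$ lies between two points. A \emph{step} is a taut path that either misses $U_{2R}$ or lies in $B_{4R}(z)$ for some $z\in Z$.

\begin{lemma}\label{thin}
Suppose $x$ and $x'$ are joined by a chain of at most three taut paths. Then every point of a taut path from $x$ to $x'$ is within two steps of the chain.
\end{lemma}

\begin{proof}
From the given point, follow the path until it first reaches $x'$ or a point $p$ in the closure of $U_{2R}$. This takes at most one step. In the second case, suppose that the chain misses $B_R(p)$. Then $\angle_p(x,x')\le3\eta$. But the path runs straight through $p$, so $\angle_p(x,x')\ge\pi-2\eta$. Hence the chain meets $B_R(p)$, and one more step reaches it.
\end{proof}

\begin{lemma}\label{progress}
Let $\gamma$ be a taut path between remote points $x_0$ and $x_1$, and let $x_2\in X$. Let $z_1,\dots,z_k\in\gamma\cap U_R$ be pairwise at least $10R$ apart. Suppose each $z_i$ is within $n$ steps of a taut path from $x_0$ to $x_2$, and within $n$ steps of a taut path from $x_2$ to $x_1$. Then $k\le4n+6$.
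\end{lemma}

\begin{proof}
Number the $z_i$ in order from $x_0$ to $x_1$. We have $\angle_{z_i}(x_0,x_1)\ge\pi-2\eta$. For $i<j$, parts (a) and (b) give $\angle_{z_i}(z_j,x_1)\le\eta$ and $\angle_{z_j}(z_i,x_0)\le\eta$. So by (e), every $p\in X$ satisfies
\[
\angle_{z_i}(p,x_1)\le3\eta\quad\text{or}\quad\angle_{z_j}(p,x_0)\le3\eta .
\]
Let $h(p)$ be the least $i$ with $\angle_{z_i}(p,x_1)>3\eta$, or $k+1$ if there is none. Then $h(x_0)=1$, $h(x_1)=k+1$ and $h(z_i)\in\{i,i+1\}$.

If $h(p)<i<h(p')$, then $\angle_{z_i}(p,p')\ge\pi-8\eta$, so every taut path from $p$ to $p'$ meets $B_R(z_i)$. A step meets at most one of these balls, and therefore changes $h$ by at most $2$.

Let $p$ lie on a taut path from $x_0$ to $x_2$. If $h(x_2)<i<h(p)$, then the subpaths on both sides of $p$ meet $B_R(z_i)$, so $p\in B_R(z_i)$ by (a). This holds for at most one $i$, so $h(p)\le h(x_2)+2$. In the same way, $h\ge h(x_2)-2$ on taut paths from $x_2$ to $x_1$. Thus $|h(z_i)-h(x_2)|\le2n+2$ for every $i$, and the bound follows.
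\end{proof}

\subsection{A bounded cocycle}

We now average the directions $u_z(x)$, so that two points that stay together for a long way give exponentially close results. Averaging in order to obtain bounded cocycles is an idea of Mineyev \cite{Min}.

For $z\in Z$, let $n_z(x,x')\le\infty$ be the least number of steps from $z$ to any taut path from $x$ to $x'$. Put $q(x,x')=2^{-n_z(x,x')/2}$ for $x\ne x'$, and $q(x,x)=0$. By Lemma \ref{thin}, $q(x,x')$ is at most twice the largest value of $q$ on the links of any three-link chain from $x$ to $x'$.

Let $\rho_z(x,x')$ be the infimum of the sums of $q$ along finite chains from $x$ to $x'$. This is a pseudometric, and
\[
q/2\le\rho_z\le q
\]
by Frink's argument \cite{Fr}: split a chain into a middle link and two parts that each carry at most half of the sum, and use induction. If $x\neq x'$ and $\rho_z(x,x')<1/4$, then $n_z(x,x')>2$. So taut paths from $x$ to $x'$ miss $B_R(z)$, and $\angle_z(x,x')\le\eta$.

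Choose at most $Ce^{2R}$ points $w_j$ on the sphere of radius $2R$ about $z$ whose directions are $\eta$-dense. The sets $X_j=\{x:\angle_z(x,w_j)\le\eta\}$ cover $X$. We define a probability measure $\mu_z(x)$ for each $x\in X$. If $x\in B_{2R}(z)$, it is the point mass at $x$. Otherwise it gives $w_j$ a weight proportional to $\max\{0,\,1-4\rho_z(x,X_j)\}$. These numbers sum to at least $1$, so for remote $x$ and $x'$,
\begin{equation}\label{decay}
\|\mu_z(x)-\mu_z(x')\|_1\le Ce^{2R}\,2^{-n_z(x,x')/2}.
\end{equation}

Seen from any $y\in B_1(z)$ other than $x$, the support of $\mu_z(x)$ lies within angle $C\eta$ of $u_y(x)$. This is clear for $x\in B_{2R}(z)$. Otherwise let $w$ be the point where the chosen taut path from $z$ to $x$ leaves that ball. Then $\angle_y(x,w)\le\eta$ by (b). Each $w_j$ in the support has $\angle_z(w,w_j)\le2\eta$, and hence $\angle_y(w,w_j)\le C\eta$.

Choose an equivariant Borel map $y\mapsto z(y)$ from $Z$ to finitely many orbits in $Z$, with $y\in B_1(z(y))$. Given $x_0,\dots,x_3\in X$, draw four points independently from the measures $\mu_{z(y)}(x_i)$, and span a geodesic simplex on them. Record $\pm1$, according to its orientation, if its interior contains $y$, and record $0$ otherwise. Let $\varepsilon_y(x_0,\dots,x_3)$ be the expected value.

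On any countable set of vertices, $\varepsilon_y$ is a cocycle for almost every $y$. It is multilinear and alternating in the four measures, so for $i\ne j$,
\begin{equation}\label{alt}
|\varepsilon_y(x_0,\dots,x_3)|\le\min\bigl\{1,\ \|\mu_{z(y)}(x_i)-\mu_{z(y)}(x_j)\|_1\bigr\}.
\end{equation}
If $\varepsilon_y\ne0$, then the $u_y(x_i)$ are within $C\eta$ of four directions that lie in no open hemisphere. In particular,
\begin{equation}\label{wide}
\varepsilon_y(x_0,\dots,x_3)\ne0\quad\Longrightarrow\quad\angle_y(x_i,x_j)\ge1\ \text{ for some }i,j.
\end{equation}

\begin{lemma}\label{norm}
If $x_0,\dots,x_3$ are remote, then $\displaystyle\int_Z|\varepsilon_y(x_0,\dots,x_3)|\,dy\le v_3+CR^3e^{-R}$.
\end{lemma}

\begin{proof}
Let $E=\{y\in Z:\varepsilon_y(x_0,\dots,x_3)\ne0\}$. We first estimate $E$ inside a ball $B_r(z)$, where $z\in Z$ and $1\le r\le2R$. Identify $B_{100R}(z)$ with a ball in $\HH$, and let $\xi_i$ be the ideal endpoint of the ray from $z$ in direction $u_z(x_i)$.

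The taut path from $z$ to $x_i$ agrees with this ray up to distance $4R$. After that, both miss $B_R(y)$ for every $y\in B_r(z)$. So $u_y(x_i)$ is within $2\eta$ of the direction from $y$ to $\xi_i$. It follows that $E\cap B_r(z)$ lies within distance $C\eta$ of the convex hull of the $\xi_i$. This hull has volume at most $v_3$, and the $C\eta$-neighborhood of an ideal triangle meets $B_r(z)$ in volume at most $C\eta r$. Hence
\begin{equation}\label{big}
\vol(E\cap B_r(z))\le v_3+C\eta r.
\end{equation}
If $r=1$ and $\angle_z(x_i,x_j)\le4\eta$ for some $i\ne j$, we may replace $\xi_j$ by $\xi_i$ in this argument. The hull is then flat, and
\begin{equation}\label{small}
\vol(E\cap B_1(z))\le C\eta.
\end{equation}

Let $E'$ be the set of $y\in E$ at which all six angles $\angle_y(x_i,x_j)$ exceed $4\eta$. Two points of $E'$ are less than $2R$ apart. Otherwise two of the $x_i$ would satisfy the same alternative in (e), and would make an angle of at most $4\eta$. By \eqref{big}, $E'$ contributes at most $v_3+C\eta R$ to the integral.

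Let $E_n$ be the set of $y\in E\setminus E'$ with $\max_{i\ne j}n_{z(y)}(x_i,x_j)=n$. By \eqref{decay} and \eqref{alt}, the sets $E_n$ with $n$ finite cover $E\setminus E'$. Fix a taut path between each pair of the $x_i$. By \eqref{wide} and (d), each $y\in E_n$ is within distance $2$ of a point on one of these six paths, and that point is one step from $z(y)$.

By Lemma \ref{progress}, a $10R$-separated set of such points on one path has at most $4n+10$ elements. By (a), all such points on that path then lie on at most $4n+10$ geodesic segments of length $20R$. So $E_n$ is covered by $C(n+1)R$ unit balls centered in $E_n$. By \eqref{decay}, \eqref{alt} and \eqref{small}, the contribution of $E\setminus E'$ is at most
\[
\sum_{n\ge0}C(n+1)R\,\eta\,\min\{1,\,Ce^{2R}2^{-n/2}\}\ \le\ CR^3\eta.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{rare}}

Fix a compact set $P_0\subset P^\circ$ and a large $R$. Let $N_1$ be a component of a rearrangement $N$, and let $Z$ be the set of $100R$-deep points of its universal cover that lie over $P_0$. We claim that
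\begin{equation}\label{claim}
\vol(Z/\Gamma)\le(1+CR^3e^{-R})\vol(N_1).
\end{equation}
If $N_1$ has no seams, its interior covers the reflection orbifold of a piece of $P$. The metrics on its pieces then form its complete hyperbolic metric, and \eqref{claim} is clear. So assume that it has a seam.

Choose a collar $\mathcal C$ as in Lemma \ref{taut}(c), over cusp neighborhoods at distance more than $100R$ from $P_0$. Points over $\mathcal C$ and points on seams are remote.

For a singular 3-simplex $\sigma$ in $N_1^\circ$, let $\varepsilon_y(\sigma)$ be the sum of $\varepsilon_y$ over the vertex sets of all lifts of $\sigma$. The sum is finite, by \eqref{wide} and (d) applied to equivariantly chosen taut paths. It vanishes when $\sigma$ lies in $\mathcal C$, by Lemma \ref{taut}(c). So any two fundamental cycles of $(N_1^\circ,\mathcal C)$ give the same value of $\varepsilon_y$ for almost every $y\in Z$.

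To compute this value, use a fine triangulation in which each simplex lies in a piece. Geodesic segments in a chamber are taut, so only lifts inside $B_3(y)$ contribute. For these lifts the measures are point masses at the vertices. The value is therefore the local degree at $y$ of the straightened triangulation, which is $1$.

Now let $\sum a_\sigma\sigma$ be any fundamental cycle of $(N_1^\circ,\mathcal C)$. Drag each vertex outside $\mathcal C$ to a point on a seam. This does not change the class or increase $\sum|a_\sigma|$, and it makes all lifted vertices remote. Choose one lift $\widetilde\sigma$ of each simplex. Integrating over a fundamental domain in $Z$ and using Lemma \ref{norm}, we obtain
\[
\vol(Z/\Gamma)=\sum_\sigma a_\sigma\int_Z\varepsilon_y(\text{vertices of }\widetilde\sigma)\,dy\ \le\ (v_3+CR^3e^{-R})\sum_\sigma|a_\sigma|.
\]
The manifold $N_1$ is hyperbolic by Proposition \ref{hyp}. By the theorem of Gromov and Thurston \cite[Ch.~6]{Th}, the infimum of $\sum|a_\sigma|$ is $\vol(N_1)/v_3$. This proves \eqref{claim}.

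Sum \eqref{claim} over the components of $N$, and apply Lemma \ref{freq} with $r=100R$. We get
\[
v(N)\ \ge\ \frac{(1-\lambda\,b(N))\,\vol(P_0)}{1+CR^3e^{-R}},
\]
where $C$ depends only on $K$, and $\lambda$ depends only on $P_0$ and $R$. Choose first $P_0$ and $R$ large, and then $\beta$ small. \qed

\section{Applications to knot theory}\label{s5}

Let $\mathcal G$ be a finite group generated by reflections of a compact 3-manifold $M_0$. The fixed surfaces of the reflections in $\mathcal G$ cut $M_0$ into regions. Assume that $\mathcal G$ permutes the regions simply transitively. For a reflection graph in the sense of \cite{A+}, this says that each region contains exactly one vertex.

\begin{corollary}\label{links}
Let $L\subset M_0$ be a link that is transverse to the fixed surfaces and misses their intersections. For each closed region $\Delta$, let $L_\Delta$ be the link formed by the $\mathcal G$-orbit of the tangle $L\cap\Delta$. If every $L_\Delta$ is hyperbolic, then $L$ is hyperbolic and
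\[
\vol(L)\ \ge\ \frac1{|\mathcal G|}\sum_\Delta\vol(L_\Delta).
\]
\end{corollary}

\begin{proof}
Let $S$ be the set of reflections in the faces of one region, and let $W$ be the Coxeter group for which $m_{st}$ is the order of $st$ in $\mathcal G$. Color each face of that region by its reflection, and spread the coloring by $\mathcal G$. The stabilizer of a point acts linearly near it, and simply transitively on the regions there. So it is the finite reflection group generated by the faces of one such region through the point. We thus obtain a $W$-decomposition of the exterior of $L$.

The piece in $\Delta$ is the quotient of the exterior of $L_\Delta$ by $\mathcal G$. By equivariant geometrization it is $W$-hyperbolic, with volume $\vol(L_\Delta)/|\mathcal G|$. Now apply Theorem \ref{main}.
\end{proof}

\begin{example}
The corollary applies to every finite reflection group in $O(4)$ acting on $S^3$. The Cayley graphs of $A_3$, $B_3$ and $H_3$ are the three graphs of Example \ref{arch}, so that example is proved. Taking the product with $A_1$ gives the prisms on these graphs, which are also proposed in \cite{A+}. The groups $A_4$, $B_4$, $D_4$, $F_4$ and $H_4$ give five further patterns.
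\end{example}

\begin{example}
Let $F$ be a closed orientable surface, tiled as the quotient of the $(p,q,r)$ triangle tiling of the Euclidean or hyperbolic plane by a torsion-free subgroup of the reflection group. Decompose a link in $F\times I$ into tangles in the triangular prisms. If these tangles are hyperbolic for the infinite triangle group, then the link is hyperbolic, with volume at least the sum of their volumes. In higher genus the boundary is taken to be totally geodesic, as in Remark \ref{rem}. In the thickened torus this covers tangles placed on the hexagonal, $4.8.8$ and $4.6.12$ lattices, whereas \cite{A+} treats the square lattice.
\end{example}

\begin{remark}
It is natural to ask for the same inequality for all pieces with totally geodesic faces and no finite vertices whose dihedral angles sum to $2\pi$ around each edge. For ideal tetrahedra this is the inequality conjectured by Casson (see \cite{FG2}). We do not prove that statement. Our argument needs the even valences and equal angles to continue walls after doubling, and it needs the coloring to bound the number $K$ of classes of walls.
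\end{remark}

\begin{thebibliography}{99}

\bibitem{A+} C.~Adams, M.~Capovilla-Searle, D.~Li, L.~Q.~Li, J.~McErlean, A.~Simons, N.~Stewart and X.~Wang, \emph{Lower bounds on volumes of hyperbolic 3-manifolds via decomposition}, arXiv:2111.06319.

\bibitem{AST} I.~Agol, P.~Storm and W.~Thurston, \emph{Lower bounds on volumes of hyperbolic Haken 3-manifolds}, with an appendix by N.~Dunfield, J. Amer. Math. Soc. \textbf{20} (2007), 1053--1077.

\bibitem{AFW} M.~Aschenbrenner, S.~Friedl and H.~Wilton, \emph{3-manifold groups}, European Mathematical Society, 2015.

\bibitem{Be} J.~Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. \textbf{10} (2006).

\bibitem{BLP} M.~Boileau, B.~Leeb and J.~Porti, \emph{Geometrization of 3-dimensional orbifolds}, Ann. of Math. \textbf{162} (2005).

\bibitem{Br} M.~Bridson, \emph{On the semisimplicity of polyhedral isometries}, Proc. Amer. Math. Soc. \textbf{127} (1999).

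\bibitem{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CFW} D.~Calegari, M.~Freedman and K.~Walker, \emph{Positivity of the universal pairing in 3 dimensions}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem{CD} R.~Charney and M.~Davis, \emph{The polar dual of a convex polyhedral set in hyperbolic space}, Michigan Math. J. \textbf{42} (1995).

\bibitem{CL} D.~Conlon and J.~Lee, \emph{Finite reflection groups and graph norms}, Adv. Math. \textbf{315} (2017); arXiv:1611.05784.

\bibitem{Da} M.~Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem{DL} J.~Dinkelbach and B.~Leeb, \emph{Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds}, Geom. Topol. \textbf{13} (2009).

\bibitem{Fr} A.~H.~Frink, \emph{Distance functions and the metrization problem}, Bull. Amer. Math. Soc. \textbf{43} (1937).

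\bibitem{FILS} J.~Fr\"ohlich, R.~Israel, E.~Lieb and B.~Simon, \emph{Phase transitions and reflection positivity. I}, Comm. Math. Phys. \textbf{62} (1978).

\bibitem{FG1} D.~Futer and F.~Gu\'eritaud, \emph{Angled decompositions of arborescent link complements}, Proc. London Math. Soc. \textbf{98} (2009); arXiv:math/0610775.

\bibitem{FG2} D.~Futer and F.~Gu\'eritaud, \emph{From angled triangulations to hyperbolic structures}, Contemp. Math. \textbf{541} (2011); arXiv:1004.0440.

\bibitem{La} M.~Lackenby, \emph{The volume of hyperbolic alternating link complements}, Proc. London Math. Soc. \textbf{88} (2004).

\bibitem{Mil} J.~Millson, \emph{On the first Betti number of a constant negatively curved manifold}, Ann. of Math. \textbf{104} (1976).

\bibitem{Min} I.~Mineyev, \emph{Straightening and bounded cohomology of hyperbolic groups}, Geom. Funct. Anal. \textbf{11} (2001).

\bibitem{Th} W.~Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

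\end{thebibliography}

\end{document}
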